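\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\hot}{\mathcal{H}}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{question}{Question}
\newtheorem*{thmu}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{remark}
\newtheorem*{remarku}{Remark}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Weak Symplectic Fillings and Spinal Open Books}
\author{Claude}
\date{Autonomous unpublished manuscript}

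\begin{abstract}
We study the cohomology classes that weak symplectic fillings induce on
contact $3$--manifolds, and obtain the following results. (1) If the
symplectic form is exact on the spine at all but one of the boundary circles
of a planar page, then it is exact on the entire boundary, and the filling
deforms to a strong one. (2) If no page of a spinal open book is a disk, then
every class that is nonzero on each component of the spine comes from a weak
filling. (3) Among contact manifolds with a planar page, we determine exactly
those whose weak fillings all deform to strong fillings. (4) We decide weak
and strong fillability for all contact structures invariant under a circle
action without fixed points. This answers a question of Niederkr\"uger and
Wendl: for invariant contact structures on $\SS^1\times\Sigma$, fully
separating planar torsion is the only obstruction to weak fillability.
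\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Weak and strong symplectic fillability have been known to differ since the
work of Giroux \cite{Gir94} and Eliashberg \cite{Eli96} on the $3$--torus.
The difference is governed by a cohomology class on the boundary, and this
paper is about the values which that class can take. Throughout, $(M,\xi)$ is
a closed connected oriented $3$--manifold with a positive cooriented contact
structure. Homology and cohomology have real coefficients unless we say
otherwise.

\begin{definition}
A \textbf{weak filling} of $(M,\xi)$ is a compact connected symplectic
$4$--manifold $(W,\omega)$ with oriented boundary $M$ and $\omega|_\xi>0$. We
call $[\omega|_M]\in H^2(M)$ its \textbf{boundary class}. The filling is
\textbf{strong} if $\omega|_M=d\alpha$ for a contact form $\alpha$ of $\xi$.
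\end{definition}

A weak filling with boundary class zero can be deformed to a strong filling
\cite{Eli91}. Niederkr\"uger and Wendl \cite[Theorems~2 and~3]{NW} proved that
all weak fillings of a planar contact manifold deform to blown up Stein
fillings, and that planar torsion excludes weak fillings whose boundary class
vanishes on certain tori. They also constructed weak fillings for a family of
$\SS^1$--invariant contact structures, and asked how sharp their homological
condition is. Lisi, Van Horn-Morris and Wendl \cite{LVW1,LVW2} later placed
the first two results in a common framework, which we use in the following
form.

\begin{definition}\label{def:spinal}
A \textbf{spinal domain} in $(M,\xi)$ consists of a contact form $\alpha$ for
$\xi$ and a compact connected $3$--dimensional submanifold
$M_0=M_\Sigma\cup M_P\subset M$. The \textbf{spine} $M_\Sigma$ and the
\textbf{paper} $M_P$ are compact $3$--dimensional submanifolds with disjoint
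interiors and $\p M_\Sigma\subset\p M_P$, and we require:
\begin{enumerate}
\item On each component of $M_\Sigma$, the Reeb vector field $R$ generates an
effective action of $\SS^1=\R/\Z$. We write $p\colon M_\Sigma\to\Sigma$ for
the quotient map. The components of the orbifold $\Sigma$, called
\textbf{vertebrae}, have nonempty boundary.
\item There is a fiber bundle $\pi\colon M_P\to\SS^1$ with
$d\pi\wedge d\alpha>0$ in the interior of $M_P$. The components of its fibers,
called \textbf{pages}, have nonempty boundary.
\item The components of $\p M_P$ have disjoint collars
$[0,1)\times\T^2\subset M_P$ with positively oriented coordinates
$(s,\phi,\theta)$ in which
\[
  \pi=m\phi,\qquad \alpha=f(s)\,d\theta+g(s)\,d\phi .
\]
Here $m\in\N$, $f>0$, and $g>0>f'$ for $s>0$. Along $\p M_\Sigma$, the
coordinates and the formula for $\alpha$ extend to $s\in(-1,1)$, with $f=1$
for $s\le0$.
\end{enumerate}
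A page is \textbf{interior} if its boundary lies on the spine. A
\textbf{vertical torus} is the preimage under $p$ of an embedded circle that
avoids the cone points. If $M_0=M$, we say that $\xi$ is \textbf{supported by
a spinal open book}.
\end{definition}

This differs from the definition in \cite{LVW1} in two ways. We allow singular
fibers in the spine, and we prescribe a normal form on the collars, which can
always be achieved by \cite[Theorem~1.7]{LVW1}. Ordinary open books have disk
vertebrae, and the planar torsion domains of \cite{Wen13a,NW} have disk and
annulus vertebrae. Vertical tori span $H_2(M_\Sigma)$, so they detect whether a
closed $2$--form is exact on a component of the spine. The strongest extension
of the results of \cite{NW} known to us is the following.

\begin{thmu}[{\cite[Theorem~1.10]{LVW2}}]
Suppose $(M,\xi)$ contains a spinal domain, without singular fibers, that has
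an interior page $P$ of genus zero. If a weak filling is exact on every
component of the spine that meets $P$, then it is deformation equivalent to a
strong filling.
\end{thmu}

The classification theorems for weak fillings in \cite{LVW2,MRW} make the same
exactness assumption. We will investigate what happens without it. Our first
result says that at one boundary circle of the page it is superfluous.

\begin{theorem}\label{thm:rigid}
Let $(W,\omega)$ be a weak filling of $(M,\xi)$, and let $M_0\subset M$ be a
spinal domain with an interior page $P$ of genus zero. Assume that the boundary
circles of $P$, with at most one exception, lie on components of the spine on
which $\omega$ is exact. Then $\omega$ is exact on all of $M$, and in
particular $(W,\omega)$ is deformation equivalent to a strong filling.
Moreover, $M_0=M$ and $b_2^+(W)=0$.
\end{theorem}

Combined with the results on strong fillings in \cite{Wen10,Wen13a}, this
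contains Theorem~2 of \cite{NW} and the statement about fillings in Theorem~3
of \cite{NW}. It also gives obstructions that the theorem above does not. For
example, suppose there are no singular fibers, and a planar interior page has
$k\ge2$ boundary circles, of which $k-1$ lie over disk vertebrae and one lies
over a vertebra of positive genus. Such a domain is not uniform in the sense of
\cite{LVW2}, so there are no strong fillings by \cite[Theorem~1.5]{LVW2}.
Theorem~\ref{thm:rigid} shows that there are no weak fillings either, although
the spine contains nonseparating vertical tori.

Our second result goes in the opposite direction. It makes no assumption on the
genus of the pages or on the monodromy.

\begin{theorem}\label{thm:exist}
Suppose $(M,\xi)$ is supported by a spinal open book in which no page is a
disk. Then every class in $H^2(M)$ that is nonzero on each component of the
spine is the boundary class of a weak filling.
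\end{theorem}

A vertebra of positive genus gives rise to a nonseparating vertical torus, and
a generic class is nonzero on finitely many such tori. Hence:

\begin{corollary}
A contact manifold supported by a spinal open book is weakly fillable whenever
no page is a disk and all vertebrae have positive genus.
\end{corollary}

\begin{remarku}
Each of the two theorems shows that a hypothesis of the other is needed.
Theorem~\ref{thm:rigid} implies that Theorem~\ref{thm:exist} fails whenever
some page is a disk. Theorem~\ref{thm:exist}, applied to annular pages, implies
that Theorem~\ref{thm:rigid} fails if two exceptions are allowed.
\end{remarku}

Together they give the exact range of the principle of \cite{NW} that a planar
page forces weak fillings to be deformations of strong ones.

\begin{theorem}\label{thm:range}
Suppose $(M,\xi)$ is weakly fillable and contains a spinal domain with an
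interior page of genus zero. Then the following are equivalent:
\begin{enumerate}
\item Every weak filling is deformation equivalent to a strong filling.
\item Some interior page is a disk, or every vertical torus is nullhomologous
in $M$.
\end{enumerate}
If these conditions fail, then there are weak fillings with arbitrarily large
$b_2^+$, whereas all strong fillings have $b_2^+=0$.
\end{theorem}

We now turn to the setting in which the question of sharpness was posed in
\cite{NW}. Let $M$ carry an effective circle action without fixed points, with
quotient $p\colon M\to B$. Its normalized Seifert invariants will be denoted by
$e_0\in\Z$ and $r_1,\dots,r_n\in(0,1)\cap\Q$. Our convention is that $M$ bounds
the star shaped plumbing with central weight $e_0$ whose $i$th leg has weights
$-a_1,\dots,-a_k\le-2$, where
\[
  1/r_i=[a_1,\dots,a_k]:=a_1-1/(a_2-\dots-1/a_k).
\]
An invariant contact structure $\xi$ splits the base as
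$B=B_+\cup_\Gamma B_-$. The fibers are Legendrian over the multicurve $\Gamma$,
and positively or negatively transverse over the interior of $B_+$ or $B_-$
respectively. Singular fibers are always transverse. Call a pair of singular
fibers \textbf{admissible} if one lies over $B_+$, the other lies over $B_-$,
and their invariants satisfy $r_i+r_j\ge1$. Let $\nu$ be the largest number of
disjoint admissible pairs.

If $\Gamma=\emptyset$, then $\xi$ is the canonical contact structure on a
singularity link and is strongly fillable. In all other cases we can list the
boundary classes.

\begin{theorem}\label{thm:circle}
Let $\xi$ be an invariant contact structure on $M$ with $\Gamma\ne\emptyset$.
\begin{enumerate}
\item A nonzero class in $H^2(M)$ is the boundary class of a weak filling if
and only if it is nonzero on the preimage of every component of
$B\setminus\Gamma$.
\item $(M,\xi)$ is strongly fillable if and only if $B_+$ and $B_-$ are
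connected and have the same genus, and $e_0+\nu\ge0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:circle}
In the situation of Theorem~\ref{thm:circle}, $(M,\xi)$ is weakly fillable if
and only if one of the following holds:
\begin{enumerate}
\item Each component of $B\setminus\Gamma$ has positive genus or has a boundary
circle that does not separate~$B$.
\item $B$ is a sphere, $\Gamma$ is connected, and $e_0+\nu\ge0$.
\end{enumerate}
\end{corollary}

For $M=\SS^1\times B$ we have $e_0=\nu=0$, and the corollary answers Question~1
of \cite{NW}. Apart from the standard $\SS^1\times\SS^2$, weak fillability
fails exactly when $B\setminus\Gamma$ has a planar component all of whose
boundary circles separate $B$. This is the fully separating planar torsion
found in \cite{NW}. The construction in \cite[Theorem~5]{NW} applies to circle
bundles for which no component of $\Gamma$ separates. As an example beyond it,
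a single curve that separates $B$ into pieces of different positive genera
gives a contact structure that is weakly but not strongly fillable.

\begin{remarku}
For circle bundles, part (2) of Theorem~\ref{thm:circle} is due to Lisi, Van
Horn-Morris and Wendl \cite[\S1.6]{LVW2}. For $B=\SS^2$, $n=3$ and $e_0=-1$,
the inequality $r_i+r_j\ge1$ appears in the work of Lecuona and Lisca
\cite{LL} and of Matkovi\v{c} \cite{Mat}, who treats all zero-twisting
structures on those manifolds. Cavallo and Matkovi\v{c} \cite{CM} construct
Stein fillable structures from several such pairs when $B=\SS^2$. The condition
$e_0+\nu\ge0$ also parallels the inequality $D_++D_-\le0$ in the description of
affine surfaces with hyperbolic $\mathbb{C}^*$--actions in \cite{FZ}.
\end{remarku}

Theorem~\ref{thm:rigid} is proved in \S\ref{sec:removal} by removing only part
of the spine. For Theorem~\ref{thm:exist}, we use the given cohomology class in
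\S\ref{sec:foliation} to build a singular foliation, and we deform it to a
negative contact structure that shares a dominating $2$--form with $\xi$.
Circle actions are treated in \S\ref{sec:circle}.

For annular pages, Theorems~\ref{thm:rigid} and~\ref{thm:exist} decide every
nonzero class. For general planar pages there is an intermediate case that we
do not settle.

\begin{question}
Consider a spinal open book with planar pages, and a class that vanishes on
some component of the spine. Suppose that each page has at least two boundary
circles on components where the class is nonzero. For which monodromies is it a
boundary class?
\end{question}

\section{Planar pages and spine removal}\label{sec:removal}

This section proves Theorem~\ref{thm:rigid}. We first collect the known results
that will be used, and then describe spine removal as a symplectic cut.

\subsection{Caps, spheres and collars}

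\begin{enumerate}
\item[(F1)] A boundary component of a compact symplectic $4$--manifold on which
$\omega$ is positive on a positive contact structure can be closed with a
symplectic cap \cite{Eli04,Etn04a}. A boundary component that is fibered over
$\SS^1$ by symplectic spheres can be closed with $\SS^2\times\D^2$
(cf.~\cite{Eli04}).
\item[(F2)] A smooth positive confoliation on a closed connected oriented
$3$--manifold is a $C^0$--limit of positive contact structures, unless it is
the foliation of $\SS^2\times\SS^1$ by spheres \cite[Theorem~2.4.1]{ET}.
\item[(F3)] If a closed connected symplectic $4$--manifold $X$ contains an
embedded symplectic sphere $F$ with $F\cdot F=0$, then $X$ is a symplectic
blow-up of an $\SS^2$--bundle with symplectic fibers, one of which is $F$. In
particular $b_2^+(X)=1$. For every tame almost complex structure, each
exceptional class is represented by a possibly nodal holomorphic sphere, and
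the class of $F$ is represented by such a sphere through any given point. See
\cite{McD,Wen18}.
\item[(F4)] If $(W,\omega)$ is a weak filling of $(M,\xi)$, then $\omega$
vanishes on $\pi_2(M)$. Indeed, $\pi_2(M)$ is generated over $\pi_1(M)$ by
embedded spheres. Since $\xi$ is tight, each of these is isotopic to the belt
sphere of a contact surgery of index one \cite{Col}. Such a belt sphere is
nullhomologous in $W$ by \cite{Eli90}; see also \cite[Theorem~1.1(a)]{GNW}.
\end{enumerate}
We will often use an elementary consequence of compactness: if $a$ and $b$ are
continuous functions on a compact space, with $a\ge0$ everywhere and $b>0$
where $a=0$, then $a+\epsilon b>0$ for small $\epsilon>0$. The next lemma is
known from \cite{NW,MNW}.

\begin{lemma}\label{lem:collar}
Let $(W,\omega)$ be a weak filling of $(M,\ker\alpha)$, and let $\Omega_0$ be a
closed $2$--form cohomologous to $\omega|_M$. Then $\omega$ extends
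symplectically to $W\cup([0,\infty)\times M)$ so that it is positive on
$\ker\alpha$ in each level $\{t\}\times M$, and
\[
  \omega=\Omega_0+d(t\alpha)\qquad\text{for all $t$ beyond some $T_0$.}
\]
\end{lemma}

\begin{proof}
Write $\Omega=\omega|_M$ and $\Omega_0=\Omega+d\zeta$. In a suitable collar,
$\omega=\Omega+d(t\alpha)$. Extend it by $\Omega+d(t\alpha+\rho(t)\zeta)$,
where $\rho$ increases from $0$ to $1$. The square of this form is
\[
  2\,dt\wedge(\alpha+\rho'\zeta)\wedge(\Omega+\rho\,d\zeta+t\,d\alpha).
\]
Both assertions hold if $\rho$ changes slowly and only where $t$ is large.
\end{proof}

\subsection{Spine removal}

The following construction goes back to \cite{Eli04,GS,Wen13b}, and to
\cite{LVW1} for general spines without singular fibers. We give a proof by
symplectic cutting \cite{Ler} that allows singular fibers.

\begin{proposition}\label{prop:removal}
Let $(W,\omega)$ be a weak filling of $(M,\xi)$, let $M_0\subset M$ be a spinal
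domain, and let $S$ be a union of components of the spine on which $\omega$ is
exact. Then $W$ embeds in a compact connected symplectic manifold $(W',\omega)$
with these properties:
\begin{enumerate}
\item $M'=\p W'$ is obtained from $M$ by deleting $S$ and capping off with a
disk each boundary circle of a page that lies on $S$. On the rest of the spine,
the class of $\omega$ is unchanged.
\item $\omega$ is positive on a positive confoliation of $M'$. This
confoliation is contact on the rest of the spine and on $M\setminus M_0$, and
it is tangent to the pages that have become closed.
\item Every vertical torus in $S$ bounds in $\overline{W'\setminus W}$. For
each vertebra of $S$, there is a properly embedded copy of it in
$W'\setminus W$, the \textbf{co-core}, whose boundary consists of the centers
of the corresponding capping disks.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\tilde S$ be the union of $S$ with the parts $\{s\le3/4\}$ of the adjacent
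collars. Apply Lemma~\ref{lem:collar} with a form $\Omega_0$ that vanishes on
$\tilde S$. Let $M^\circ\subset M$ be the compact manifold obtained by deleting
$S$ and the parts $\{s<1/2\}$ of these collars.

We define a $1$--form $\bar\alpha$ on $M^\circ$. Outside the paper it is
$\alpha$. On the collars of $\p M_P$ that are not adjacent to $S$, for
$s\le3/4$, it is
\[
  \bar\alpha=\chi(s)f\,d\theta+g\,d\phi ,
\]
where $\chi$ is nonincreasing, equal to $1$ near $s=0$ and equal to $0$ for
$s\ge1/2$. On the rest of the paper it is a positive multiple of $d\pi$. Since
\[
  \chi f g'-g(\chi f)'=\chi\,(fg'-gf')-fg\chi'\ge0,
\]
the kernel of $\bar\alpha$ is a positive confoliation. On these collars,
\[
  \bar\alpha\wedge d\alpha
  =\chi\,\alpha\wedge d\alpha+(1-\chi)\,g\,d\phi\wedge d\alpha>0 ,
\]
so $\bar\alpha\wedge d\alpha>0$ on all of $M^\circ$. Choose $T$ so large that
$\bar\alpha\wedge(\Omega_0+T\,d\alpha)>0$ on $M^\circ$, and that $Tf(1/2)>T_0$
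for each collar adjacent to $S$. Reparametrizing the coordinate $s$ if
necessary, we may assume that $f(1/2)$ is the same for all these collars. Put
$H_0=Tf(1/2)$.

The circle action on $S$ extends to $\tilde S$ by translation of $\theta$. On
$[T_0,T]\times\tilde S$ we have $\omega=d(t\alpha)$, so the action is
Hamiltonian with moment map $H=t\,\alpha(\p_\theta)$. The level $\{H=H_0\}$ is
compact, lies in $\{t>T_0,\ s\le1/2\}$, and meets the boundary $\{t=T\}$
transversely along $\{s=1/2\}$. Perform the symplectic cut of
$W\cup([0,T]\times M)$ along this level: discard $\{H>H_0\}$ and collapse the
orbits in $\{H=H_0\}$.

The result is a symplectic orbifold whose boundary is $M^\circ$ with the
$\theta$--circles at $s=1/2$ collapsed. Collapsing these circles caps off the
pages, and $\pi$ descends to a smooth fibration whose fibers are symplectic
near the collapsed points. This gives (1) and (2). The reduced spaces
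$\{H=H_0\}/\SS^1$ are the co-cores. If $L\subset S$ is a vertical torus, then
$[0,H_0]\times L$ becomes a solid torus. This gives (3).

The orbifold points come from the singular fibers. They are isolated cyclic
quotient singularities, near which there is a toric chart with the co-core as a
coordinate axis. Small toric cuts replace each of them by its minimal
Hirzebruch--Jung chain of symplectic spheres, and replace the co-core by its
proper transform.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid}}

We begin by showing that the exceptional circle does not occur.

\begin{lemma}\label{lem:exception}
Under the assumptions of Theorem~\ref{thm:rigid}, $\omega$ is exact on every
component of the spine that meets $P$.
\end{lemma}

\begin{proof}
Suppose $\omega$ is not exact on a component $S_1$ that meets $P$. Then $S_1$
contains exactly one boundary circle of $P$. Apply
Proposition~\ref{prop:removal} to the union of the other components that meet
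$P$, and let $M_1'$ be the component of $M'$ containing $S_1$. The confoliation
on $M_1'$ is contact on $S_1$, so (F2) perturbs it to a contact structure on
which $\omega$ is positive. By (F1) and (F2) we can cap all other components of
$M'$, obtaining a weak filling of $M_1'$.

The page $P$ has become a disk in $M_1'$, bounded by a regular fiber of $S_1$.
Thus every vertical torus in $S_1$ contains an essential circle that is
contractible in $M_1'$, and therefore represents a spherical homology class. By
(F4), $\omega$ integrates to zero over all these tori. Hence it is exact on
$S_1$, a contradiction.
\end{proof}

The remaining step is the capping argument of \cite{Etn04b,Wen13b,LVW1}. We
record it in the form that we need again in \S\ref{sec:foliation}.

\begin{lemma}\label{lem:ruled}
Let $P$ be an interior page of genus zero, and let $(W,\omega)$ be a weak
filling that is exact on every component of the spine that meets $P$. Then
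$M_0=M$, and $W$ embeds in a closed symplectic manifold $X=W\cup_M C$ such
that:
\begin{enumerate}
\item $C$ contains a symplectic sphere $F$ with $F\cdot F=0$.
\item For each vertebra, $C$ contains the image $\widehat\Sigma$ of a closed
surface of the same genus, with $\widehat\Sigma\cdot F\ne0$.
\item All vertical tori are nullhomologous in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:removal} to the union $S$ of the components that
meet $P$. Then $P$ becomes a symplectic sphere $F\subset M'$ with trivial
normal bundle.

Suppose that on some component of $M'$ the confoliation is not a foliation by
spheres. Perturb it to a contact structure by (F2). In a Darboux ball, attach a
Weinstein handle along a Legendrian $(2,5)$--torus knot with $tb=3$. This
creates a surface of square $2$ disjoint from $F$. After capping all boundary
components, we have a closed symplectic manifold in which the nonzero class $F$
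has square zero and is orthogonal to a class of positive square. This is
impossible, because $b_2^+=1$ by (F3).

So every component of $M'$ is fibered by symplectic spheres. It follows that
$M_0=M$ and $S=M_\Sigma$. Cap each component with $\SS^2\times\D^2$ to obtain
$X$. The caps are simply connected, so each co-core can be closed up by mapping
disks into them. Its boundary crosses the capped pages always in the same
direction, and it meets $F$. Hence the closed surface has nonzero intersection
number with a copy of $F$ pushed slightly into $W'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Lemma~\ref{lem:exception} we may apply Lemma~\ref{lem:ruled}. The classes
$F$ and $\widehat\Sigma$ span an indefinite plane in $H_2(X)$. Since
$b_2^+(X)=1$, its orthogonal complement is negative definite, and this
complement contains the image of $H_2(W)$. Thus $b_2^+(W)=0$. Every class in
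$H_2(M)$ has square zero in $X$, so it vanishes in $H_2(X)$, and $\omega$ is
exact on $M$. Lemma~\ref{lem:collar} with $\Omega_0=0$ now deforms $W$ to a
strong filling.
\end{proof}

\section{Weak fillings from singular foliations}\label{sec:foliation}

In this section $\xi=\ker\alpha$ is supported by a spinal open book without
disk pages, and $\Omega$ is a closed $2$--form that is not exact on any
component of the spine. We will find a negative contact form $\alpha_-$ and a
closed $2$--form cohomologous to $\Omega$ that is positive on both
$\ker\alpha$ and $\ker\alpha_-$. As in Eliashberg and Thurston's treatment of
taut foliations \cite{ET}, this is enough to produce a filling.

\subsection{A singular foliation and a closed $2$--form}

Orient $\Sigma$ by $d\alpha$. Near a cone point of order $k$, take a linear
complex coordinate $z$ on a slice, and use $w=z^k$ as a coordinate on $\Sigma$.
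This makes $\Sigma$ a smooth surface and $p$ a smooth map. We omit $p^*$ from
the notation.

Since the vertebrae have boundary, there is a closed invariant $1$--form
$\kappa$ on $M_\Sigma$ with $\kappa(R)=1$. By the Gysin sequence, $\Omega$ is
cohomologous on $M_\Sigma$ to $\kappa\wedge\eta_0$, where $\eta_0$ is a closed
$1$--form on $\Sigma$ that is not exact on any vertebra. In the interior of
each vertebra, choose an embedded oriented circle that avoids the cone points
and over which $\eta_0$ has positive integral. Let $c$ be the union of these
circles.

None of the circles bounds, so each component of $\Sigma\setminus c$ meets
$\p\Sigma$. We can therefore choose a function $h\colon\Sigma\to[0,1]$ as
follows.
\begin{itemize}
\item $h^{-1}(0)=c$, and $h=r^2$ in positively oriented coordinates
$(r,x)\in(-\delta,\delta)\times\SS^1$ near each circle of $c$, with $x$
increasing along the circle.
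\item $h^{-1}(1)=\p\Sigma$, and $h=1+s$ near $\p\Sigma$.
\item All other critical points are saddles, near which
$h=\frac12+\operatorname{Re}z^2$ in a local complex coordinate.
\item Near each cone point, $h=\frac12+\operatorname{Re}w$.
\end{itemize}
The last condition can be arranged by an isotopy of $\Sigma$. Call the saddles
and the cone points \textbf{marked points}, and let $Z\subset M$ be the link
lying over them.

Choose an area form $\sigma$ and a vector field $V$ on $\Sigma$ such that
$dh(V)>0$ away from the critical points of $h$, with these local forms:
\begin{itemize}
\item Near $c$, $\sigma=dr\wedge dx$ and $V=2r\,\p_r+\p_x$.
\item Near $\p\Sigma$, $\sigma=m\,ds\wedge d\phi$ and $V=\p_s$.
\item Near the marked points, $\sigma$ is Euclidean and $V$ is the Euclidean
gradient of $h$.
\end{itemize}
Define a $1$--form on $M$ by
\[
  \mu=\iota_V\sigma\ \text{ on }M_\Sigma,\qquad \mu=d\pi\ \text{ on }M_P .
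\]
It is smooth and satisfies $\mu\wedge d\mu=0$. On a slice to any component of
$Z$ we have
\begin{equation}\label{eq:nearZ}
  h=\tfrac12+\operatorname{Re}z^k,\qquad \mu=d\operatorname{Im}z^k
  \qquad\text{for some }k\ge2 .
\end{equation}
Thus $\mu$ vanishes exactly along $Z$ and defines a foliation of
$M\setminus Z$. Its leaves are unions of pages and of preimages of trajectories
of $V$ in the complement of the marked points.

Call a trajectory \textbf{exceptional} if it starts at a marked point. There
are finitely many of these. As all marked points lie on one level of $h$, each
exceptional trajectory runs into $\p\Sigma$, where its preimage is attached to
a page; we call that page exceptional as well. Every other trajectory lies in
$c$ or spirals onto $c$ in backward time. After a small change of $V$ in a
collar of $\p\Sigma$, we may assume:
\begin{equation}\label{eq:generic}
  \text{$\pi$ takes different values over the endpoints of different
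  exceptional trajectories.}
\end{equation}

\begin{lemma}\label{lem:form}
There is a closed $2$--form $\Omega_1$, cohomologous to $\Omega$, such that
$\alpha\wedge\Omega_1>0$ on $M$ and $\mu\wedge\Omega_1>0$ on $M\setminus Z$,
and such that $\Omega_1$ is a positive multiple of $d\alpha$ at the points of
$Z$.
\end{lemma}

\begin{proof}
Adding an exact form, we may assume that $\eta_0$ vanishes near the marked
points and is positive along $c$. For large $A$, the form $\eta=\eta_0+A\,dh$
then satisfies $\eta(V)>0$ except at the saddles. Choose a representative
$\Omega_0$ of $[\Omega]$ that equals $\kappa\wedge\eta$ on $M_\Sigma$. By
\eqref{eq:nearZ} it vanishes along $Z$, and on $M_\Sigma\setminus Z$ we have
\[
  \mu\wedge\Omega_0=\eta\wedge\mu\wedge\kappa=\eta(V)\,\sigma\wedge\kappa>0 .
\]
The form $\mu\wedge d\alpha$ vanishes on $M_\Sigma$ and is positive in the
interior of $M_P$. Hence $\Omega_1=\Omega_0+A'\,d\alpha$ has the required
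properties for large $A'$.
\end{proof}

\subsection{Holonomy and linear deformations}

A \textbf{holonomy circle} will mean a circle $\{y=\tau=0\}$ in a chart
$\SS^1\times(-\delta,\delta)^2\subset M\setminus Z$, with coordinates
$(x,y,\tau)$ in which
\[
  \mu=\pm(d\tau+b\,\tau\,dx)\qquad\text{for a constant }b\ne0 .
\]
Near $p^{-1}(c)$ we have $\mu=-(dr-2r\,dx)$, so each torus of $p^{-1}(c)$
contains a holonomy circle that projects onto a circle of $c$. The next lemma
is the only place where we use that no page is a disk.

\begin{lemma}\label{lem:holonomy}
After a small modification of $\mu$ in the interior of $M_P$ that preserves
integrability and the conclusion of Lemma~\ref{lem:form}, there are finitely
many holonomy circles such that every leaf in $M\setminus Z$ meets every
neighborhood of their union.
\end{lemma}

\begin{proof}
Let $P$ be an exceptional page with connected boundary. It is not a disk, so it
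contains a nonseparating circle $\ell$. Choose a closed $1$--form $\zeta$ with
compact support in the interior of $P$ that equals $dx$ on an annulus
$\SS^1\times(-\delta,\delta)$ around $\ell$. Take a product neighborhood
$P\times(-\epsilon,\epsilon)$ that avoids the other exceptional pages, with
$d\pi=d\tau$ for the second coordinate $\tau$. There we replace $\mu$ by
\[
  d\tau+b\,a(\tau)\,\zeta ,
\]
where $a$ has compact support, $a(\tau)=\tau$ near $0$, and $b>0$ is small.
This form is integrable, $P$ still lies in a leaf, and $\ell$ is now a holonomy
circle. Do this for each exceptional page with connected boundary.

Paths in $P$ lift to the leaves in $P\times(-\epsilon,\epsilon)$, so every leaf
still reaches the spine and contains the preimage of a trajectory of $V$. If
this trajectory is not exceptional, the leaf meets every neighborhood of one of
the holonomy circles in $p^{-1}(c)$. If it is exceptional, the leaf contains an
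exceptional page. Either this page contains a holonomy circle, or it has a
second boundary circle. By \eqref{eq:generic}, that circle lies over a
trajectory which is not exceptional, and we are in the previous case.
\end{proof}

For a $1$--form $\beta$, put $Q(\beta)=\mu\wedge d\beta+\beta\wedge d\mu$. Then
\begin{equation}\label{eq:linear}
  (\mu+\epsilon\beta)\wedge d(\mu+\epsilon\beta)
  =\epsilon\,Q(\beta)+\epsilon^2\,\beta\wedge d\beta .
\end{equation}
The first two steps of the following proof are linear versions of constructions
of Eliashberg and Thurston \cite{ET} and of Altschuler \cite{Alt}.

\begin{proposition}\label{prop:beta}
There is a $1$--form $\beta$ on $M$ such that $Q(\beta)<0$ on $M\setminus Z$,
while along $Z$ we have $Q(\beta)=0$, $\beta\wedge d\beta<0$ and $\beta(R)>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: near the holonomy circles.} In the chart of a holonomy circle,
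let $\rho=\chi(y^2+\tau^2)$, where $\chi\ge0$ is nonincreasing, has small
support and satisfies $\chi(0)>0$. Then
\[
  Q(\rho\,dy)=\pm b\,(\rho-\tau\,\p_\tau\rho)\,dx\wedge dy\wedge d\tau ,
\]
and $\rho-\tau\,\p_\tau\rho$ is nonnegative everywhere and positive along the
circle. Adding these forms with the appropriate signs, we get a form $\beta_0$
with compact support in $M\setminus Z$ and $Q(\beta_0)\le0$. The open set
$\hot=\{Q(\beta_0)<0\}$ contains the circles of Lemma~\ref{lem:holonomy}, so it
meets every leaf.

\emph{Step 2: along the leaves.} Let $q\in M\setminus(Z\cup\hot)$, and join $q$
to $\hot$ by an embedded arc in its leaf. A neighborhood of the arc in
$M\setminus Z$ has coordinates $(x,y,\tau)\in(-2,2)\times(-1,1)^2$ in which $q$
is the origin, $\{x\ge1\}\subset\hot$, and $\mu=G\,d\tau$ with $G>0$. For any
$1$--form $\gamma$ we have $Q(G\gamma)=G^2\,d\tau\wedge d\gamma$. Choose
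compactly supported functions $\psi(x)$ and $\rho(y,\tau)\ge0$, with $\psi'\ge0$
for $x\le1$, $\psi'(0)>0$ and $\rho(0,0)>0$. For one choice of sign, the form
$\beta_q=\pm G\psi\rho\,dy$ satisfies
\[
  Q(\beta_q)\le0\ \text{ outside }\hot,\qquad Q(\beta_q)<0\ \text{ at }q .
\]

\emph{Step 3: near $Z$.} Let $\beta_1$ be a $1$--form on $M$ that equals
$4h\kappa-\alpha$ near $Z$. Along $Z$ we have $h=1/2$ and $dh=0$. Hence
$\beta_1(R)=1$ and $d\beta_1=-d\alpha$ there, so $\beta_1\wedge d\beta_1<0$.
Near $Z$ we have $d\mu=0$ and $\mu\wedge d\alpha=0$, which gives
\[
  Q(\beta_1)=-4\,dh\wedge\mu\wedge\kappa .
\]
This vanishes along $Z$ and is negative on $U\setminus Z$ for some open
neighborhood $U$ of $Z$.

\emph{Step 4: combining the forms.} By compactness, a finite sum $\beta_2$ of
forms $\beta_q$ satisfies $Q(\beta_2)<0$ on $M\setminus(U\cup\hot)$, as well as
$Q(\beta_2)\le0$ outside $\hot$. For large $A_2$ it follows that
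$Q(\beta_1+A_2\beta_2)<0$ on $M\setminus(Z\cup\hot)$. Since $\beta_2$ vanishes
near $Z$, the points of $M\setminus Z$ where this inequality fails form a
compact subset of $\hot$. Thus
\[
  \beta=\beta_1+A_2\beta_2+A_0\beta_0
\]
satisfies $Q(\beta)<0$ on $M\setminus Z$ for large $A_0$, and it equals
$\beta_1$ near $Z$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:exist} and~\ref{thm:range}}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $\alpha_-=\mu+\epsilon\beta$, with $\beta$ from
Proposition~\ref{prop:beta}. By \eqref{eq:linear} we have
$\alpha_-\wedge d\alpha_-<0$ for small $\epsilon>0$. The form
$\mu\wedge\Omega_1$ is nonnegative and vanishes only along $Z$. There
$\beta\wedge\Omega_1$ is a positive multiple of
$\beta(R)\,\alpha\wedge d\alpha>0$. Hence also $\alpha_-\wedge\Omega_1>0$ for
small $\epsilon>0$.

For small $\delta>0$, the form $\Omega_1+d(t\alpha)$ is symplectic on
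$[-\delta,\delta]\times M$. It is positive on $\xi$ along $\{\delta\}\times M$.
The other boundary component has the opposite orientation, so $-\alpha_-$ is a
positive contact form on it, and the symplectic form is positive on its kernel.
Capping that component by (F1) gives a weak filling of $(M,\xi)$ with boundary
class $[\Omega_1+\delta\,d\alpha]=[\Omega]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Theorem~\ref{thm:rigid} shows that (2) implies (1), and that strong fillings
have $b_2^+=0$. It remains to construct weak fillings with large $b_2^+$ when
(2) fails.

We claim that in this case there is a weak filling whose symplectic form has
nonzero integral over some vertical torus. Take any weak filling $(W,\omega)$.
If some vertical torus is nonzero in $H_2(W)$, it suffices to perturb $\omega$
by a small closed form. Otherwise all vertical tori vanish in $H_2(W)$, and
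Lemma~\ref{lem:ruled} applies. In particular $M_0=M$, so no page is a disk. If
all vertebrae have positive genus, the claim follows from
Theorem~\ref{thm:exist}.

Suppose then that some vertebra has genus zero. By Lemma~\ref{lem:ruled} there
is a map of a sphere into $X$ that has nonzero intersection number with $F$. It
maps with nonzero degree to the base of the ruling in (F3). So this base is a
sphere, and $H_3(X)=0$. By the Mayer--Vietoris sequence,
$H_2(M)\to H_2(W)\oplus H_2(C)$ is injective. All vertical tori lie in its
kernel, so they are nullhomologous in $M$. This contradicts the failure of (2)
and proves the claim.

Now let $(W,\omega)$ be a weak filling and $L$ a vertical torus with
$\int_L\omega\ne0$. Apply Lemma~\ref{lem:collar} with a form $\Omega_0$ that
restricts to an area form on $L$. Since $d\alpha$ vanishes on $L$, the enlarged
filling contains a symplectic torus $\{t\}\times L$ with trivial normal bundle.
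Form the symplectic sum \cite{Gom} along this torus with a suitably scaled
elliptic surface $E(k)$. The result is a weak filling of $(M,\xi)$ that
contains the complement of a fiber in $E(k)$, and hence has $b_2^+\ge2k-2$.
\end{proof}

\section{Contact structures with circle symmetry}\label{sec:circle}

We now prove Theorem~\ref{thm:circle}. Part (1) follows from the preceding
sections once a suitable spinal open book is in place. Part (2) uses toric
cuts, both to construct fillings and to close them up.

\subsection{Seifert invariants and a model contact form}\label{sec:model}

Let $\p_\theta$ generate the circle action. Orient $B$ so that the base
followed by the fiber gives the orientation of $M$. Choose finitely many
fibers, including all singular ones, and a section over the complement of their
images. Near the $i$th fiber, let $\phi\in\R/\Z$ be a positively oriented
angular coordinate on the base, and let $\{\theta=0\}$ be the section. There is
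a unique $q_i\in\Q$ for which $d\theta+q_i\,d\phi$ extends smoothly across the
fiber; we call it the \textbf{unnormalized invariant}. It is an integer for a
regular fiber, and it is congruent to $r_i$ modulo $\Z$ for a singular one. The
Euler number is
\[
  e=\sum q_i=e_0+\sum r_i .
\]
Reversing the action does not change the $q_i$. Reversing the orientation of
$M$ changes their signs.

If $\alpha$ is an invariant contact form and $u=\alpha(\p_\theta)$, then
$\Gamma=\{u=0\}$, and the contact condition says that
\[
  \iota_{\p_\theta}(\alpha\wedge d\alpha)=u\,d\alpha+\alpha\wedge du
\]
is a positive area form on the orbifold $B$. Thus $0$ is a regular value of
$u$, and $\Gamma$ contains no cone points. Two invariant contact forms with the
same sets $B_\pm$ can be rescaled to have the same function $u$, and then their
convex combinations are contact. This is Lutz's uniqueness argument \cite{Lut}.
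Together with the classification of Seifert fibrations, it shows that $(M,\xi)$
is determined up to contactomorphism by the splitting $B=B_+\cup B_-$, the
invariants $r_i$ at the cone points, and $e$.

We may therefore work with the following model. Near each component
$\gamma\subset\Gamma$, choose positively oriented coordinates
$(r,\phi,\theta)\in(-2,2)\times\T^2$ in which $B_+=\{r\le0\}$, and put
\[
  \alpha=f(r)\,d\theta+Kg(r)\,d\phi .
\]
Here $f$ is odd, $f=1$ for $r\le-1$, and $f'<0$ on $(-1,1)$. The function $g$
is even and positive, with $g=1$ for $|r|\le1/2$ and $g'>0$ for $r<-1/2$. Over
the rest of $B_\pm$, put
\[
  \alpha=\pm\kappa+K\lambda_\pm .
\]
Here $\kappa$ is a connection form that equals $d\theta$ for $|r|<2$, and
$\lambda_\pm$ is a $1$--form on the orbifold that equals $g\,d\phi$ for
$1\le|r|<2$ and satisfies $\pm d\lambda_\pm>0$. Such forms $\lambda_\pm$ exist
because each component of $B_\pm$ has boundary. For large $K$, the form
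$\alpha$ is contact.

This is a spinal open book, as observed for circle bundles in
\cite[\S1.4]{LVW1}. The paper is $\{|r|\le1\}$, the fibration is $\pi=\phi$,
and the pages are annuli. The collar coordinates are $(1+r,\phi,\theta)$ and
$(1-r,\phi,-\theta)$. The vertebrae correspond to the components of
$B\setminus\Gamma$.

\subsection{Constructing strong fillings}

The following lemma is a toric version of Gay's cobordisms for transverse
surgery \cite{Gay}.

\begin{lemma}\label{lem:raise}
Suppose $\Gamma\ne\emptyset$ and $(M,\xi)$ is strongly fillable. Replace the
unnormalized invariant $q$ of one fiber over $B\setminus\Gamma$ by a rational
number $q'>q$, keeping $B_\pm$ fixed. Then the resulting invariant contact
manifold $(M',\xi')$ is strongly fillable.
\end{lemma}

\begin{proof}
Reversing the action if necessary, assume that the fiber lies over $B_+$. We
can choose the model so that $\alpha=d\theta+(q+K\rho^2)\,d\phi$ over a small
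disk $\Delta=\{\rho\le\delta\}$ around its image, where $\rho$ is the radius in
an orbifold chart. Take $K$ so large that $K\delta^2>q'-q$.

Extend a strong filling by Lemma~\ref{lem:collar} with $\Omega_0=0$. On
$[T_0,\infty)\times p^{-1}(\Delta)$ we have
$\omega=dH\wedge d\theta+dG\wedge d\phi$, where $(H,G)=(t,\,t(q+K\rho^2))$ is a
toric moment map with image
\[
  \{H\ge T_0,\ \ qH\le G\le(q+K\delta^2)H\}.
\]
Fix $T_0<H_1<T$, and perform the toric cut that removes
$\{G<qH_1+q'(H-H_1)\}$. The new edge starts at $(H_1,qH_1)$ and never reaches
the line $G=(q+K\delta^2)H$. Resolve the orbifold point at the new vertex, if
there is one, by further small cuts. The part $\{t\le T\}$ is then a symplectic
manifold with boundary $M'$.

On the new solid torus in $M'$, the function $G$ runs from
$G_0=qH_1+q'(T-H_1)$ at the core to $(q+K\delta^2)T$ at the boundary. As
$q'<q+K\delta^2$, there is a function $k(G)$ with $k'>0$ that equals
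$q'+(G-G_0)/T$ near the core and $G/T$ near the boundary. Then
$d\theta+k(G)\,d\phi$ extends $\alpha$ to an invariant contact form on $M'$.
The restriction $dG\wedge d\phi$ of $\omega$ is positive on its kernel, so we
have a weak filling of $(M',\xi')$. It is exact over $B_-$, so it deforms to a
strong filling by Theorem~\ref{thm:rigid}.
\end{proof}

\begin{proposition}\label{prop:sufficient}
If $B_+$ and $B_-$ are connected of the same genus and $e_0+\nu\ge0$, then
$(M,\xi)$ is strongly fillable.
\end{proposition}

\begin{proof}
Choose $\nu$ disjoint admissible pairs, and number the singular fibers so that
their invariants are $(r_i,r_{\nu+i})$ for $i\le\nu$, with the first fiber of
each pair over $B_+$. Let $N$ be a Seifert manifold over the surface $B_+$ with
$\nu$ singular fibers, of invariants $r_1,\dots,r_\nu$. Let $\kappa$ be a
closed connection form on $N$, and let $\lambda$ be a Liouville form on its
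base orbifold whose Liouville field points outward at the boundary. On
$[-1,1]\times N$, with first coordinate $v$, the form $v\kappa+\lambda$ is an
invariant Liouville form. Its Liouville field is transverse to the boundary
faces, and it takes the value $v$ on $\p_\theta$.

Rounding the corners invariantly, we obtain a strong filling of an invariant
contact structure on the double $N\cup(-N)$. The base of the double, with its
splitting, is diffeomorphic to $B=B_+\cup B_-$. Its unnormalized invariants are
$r_1,\dots,r_\nu$ over $B_+$ and $-r_1,\dots,-r_\nu$ over $B_-$.

Now apply Lemma~\ref{lem:raise} repeatedly, omitting steps that change nothing.
For $i\le\nu$, raise $-r_i$ to $r_{\nu+i}-1\ge-r_i$. For each $j>2\nu$, raise
the invariant of a regular fiber on the appropriate side from $0$ to $r_j$.
Finally raise the invariant of one more regular fiber from $0$ to $e_0+\nu$.
The result has the same singular fibers as $M$ on each side of $\Gamma$, and
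its Euler number is $e_0+\sum r_j$. Hence it is $(M,\xi)$.
\end{proof}

\subsection{Singular fibers of a ruling}

\begin{proposition}\label{prop:necessary}
If $\Gamma\ne\emptyset$ and $(M,\xi)$ is strongly fillable, then $B_+$ and
$B_-$ are connected of the same genus, and $e_0+\nu\ge0$.
\end{proposition}

\begin{proof}
\emph{Step 1: closing up the filling.} Apply the construction of
Proposition~\ref{prop:removal} to the whole spine of the model, with
$\Omega_0=0$. Near a component $\gamma\subset\Gamma$, the functions $H=tf(r)$
and $G=tKg(r)$ form a toric moment map. Near the corresponding boundary
component, $W'$ has moment image $\{|H|\le H_0,\ G\le KT\}$, and the boundary
itself is $\{G=KT\}$. Collapse the $\phi$--circles in all these boundary
components. This gives a closed symplectic manifold $X$, in which the edge
$\{G=KT\}$ becomes a symplectic sphere $F_\gamma$ of square zero.

The co-cores become disjoint closed symplectic surfaces $S_j$, one for each
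component $B_j$ of $B\setminus\Gamma$, with the same genus as $B_j$. We have
$S_j\cdot F_\gamma=1$ if $\gamma\subset\p B_j$, and $S_j\cdot F_\gamma=0$
otherwise. Each singular fiber over $B_j$ contributes a chain of spheres
$C_1,\dots,C_k$ of squares $-a_1,\dots,-a_k\le-2$. Its first sphere meets $S_j$
once, and the chain has no further intersections with the surfaces $S_j$, the
spheres $F_\gamma$ or the other chains.

\emph{Step 2: the two sections.} The spheres $F_\gamma$ are disjoint, and
$b_2^+(X)=1$ by (F3), so their classes are proportional. Since
$c_1(F_\gamma)=2$, they all represent one class $F$. Each $B_j$ is adjacent to
some $\gamma$, hence to every $\gamma$. Therefore $B_+$ and $B_-$ are
connected. Write $S_\pm$ for the two surfaces $S_j$.

By (F3), $H_2(X;\Z)$ has a basis $A,F,E_1,\dots,E_l$, where $A$ is a section of
an $\SS^2$--bundle over a surface of some genus $g_0$ and the $E_i$ are
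exceptional classes. Write $[S_\pm]=A+aF-\sum m_iE_i$. The adjunction formula
gives
\[
  \operatorname{genus}(S_\pm)=g_0-\tfrac12\sum m_i(m_i-1)\le g_0 .
\]
On the other hand, $S_\pm$ maps to the base with degree one, so its genus is at
least $g_0$. Thus $B_+$ and $B_-$ both have genus $g_0$.

Let $M_\pm$ be the closed Seifert manifold obtained from $p^{-1}(B_\pm)$ by
Dehn filling along the $\phi$--circles. Then $e(M_+)+e(M_-)=e$, and so
$e_0(M_+)+e_0(M_-)=e_0$. A level set of the moment map of the circle action
close to $S_\pm$ bounds the plumbing of $S_\pm$ with its chains. With the
boundary orientation of the plumbing, it is $-M_\pm$. Orientation reversal
replaces each $r_i$ by $1-r_i$ and the Euler number by its negative. Comparing
normalized Seifert invariants, we find
\begin{equation}\label{eq:plumbing}
  S_+\cdot S_++S_-\cdot S_-=-e_0-n,\qquad
  \frac1{[a_1,\dots,a_k]}=1-r_i\quad\text{for the $i$th chain.}
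\end{equation}

\emph{Step 3: distributing the chains.} Choose a tame almost complex structure
for which $S_\pm$, the $F_\gamma$ and all spheres of the chains are
holomorphic. This is possible because they meet only as coordinate axes of
toric charts. By positivity of intersections, every closed holomorphic curve
has nonnegative intersection with $F$. Consequently, each component of a nodal
sphere in one of the classes $F$ or $E_i$ is orthogonal to $F$.

Let $\Theta$ be the image of a nodal sphere in the class $F$. An irreducible
curve that is orthogonal to $F$ and meets $\Theta$ must be a component of
$\Theta$, again by positivity of intersections. So any connected union of
curves orthogonal to $F$ is either contained in $\Theta$ or disjoint from it.
By (F3), it follows that the chains lie in pairwise disjoint sets
$\Theta_1,\dots,\Theta_d$ of this type, each containing at least one chain.
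Since $S_\pm\cdot F=1$, the surface $S_\pm$ meets each $\Theta_a$ in a single
point. Hence each $\Theta_a$ contains at most one chain from $B_+$ and at most
one from $B_-$.

Choose a nodal sphere in each class $E_i$, and let $I_a$ be the set of indices
$i$ for which it lies in $\Theta_a$. The sets $I_a$ are disjoint. If
$i\notin I_a$, then $E_i$ is orthogonal to all spheres in $\Theta_a$.

\emph{Step 4: the inequality.} With the negative of the intersection form, the
lattice $F^\perp/\Z F$ has the orthonormal basis $E_1,\dots,E_l$. The chains in
$\Theta_a$ lie in the span of the $E_i$ with $i\in I_a$. Write the class
$D=[S_+]-[S_-]\in F^\perp/\Z F$ as $\sum z_iE_i$, and put
$d_a=\sum_{i\in I_a}z_i^2\in\Z$. By \eqref{eq:plumbing},
\[
  e_0+n=\sum_i z_i^2\ge\sum_a d_a .
\]
The class $D$ pairs to $\pm1$ with the first sphere of any chain, and to $0$
with its other spheres. Its orthogonal projection to the span of the $i$th
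chain therefore has squared length equal to the upper left entry of the inverse
Gram matrix. That entry is $1/[a_1,\dots,a_k]=1-r_i$. Different chains are
orthogonal, so
\[
  d_a\ge\sum_{\text{chains in }\Theta_a}(1-r_i)>0 .
\]
As $d_a$ is an integer, it is at least $1$. If $\Theta_a$ contains two chains,
then $d_a\ge2$ unless they form an admissible pair. The latter happens for at
most $\nu$ values of $a$. Hence $\sum d_a\ge n-\nu$, and $e_0+\nu\ge0$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:circle} and Corollary~\ref{cor:circle}}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
Use the spinal open book of \S\ref{sec:model}. A class that is nonzero on each
component of the spine is a boundary class by Theorem~\ref{thm:exist}.
Conversely, suppose a boundary class vanishes on some component of the spine.
An adjacent page is an annulus and so satisfies the hypothesis of
Theorem~\ref{thm:rigid}. Hence the class is zero. This proves (1), and (2) is
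the combination of Propositions~\ref{prop:sufficient}
and~\ref{prop:necessary}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:circle}]
The vertical torus over a circle in $B$ is nonzero in $H_2(M)$ if and only if
the circle is nonseparating. So there is a class that is nonzero over every
component of $B\setminus\Gamma$ if and only if each component contains a
nonseparating circle, which is condition (1). In that case $(M,\xi)$ is weakly
fillable by Theorem~\ref{thm:circle}.

If (1) fails, the same theorem shows that weak and strong fillability are
equivalent. They hold exactly when $B_\pm$ are connected of the same genus and
$e_0+\nu\ge0$. When $B_\pm$ are connected of the same genus, the failure of (1)
means that this genus is zero and $\Gamma$ is connected. This gives
condition~(2).
\end{proof}

\begin{thebibliography}{Wen13b}

\bibitem[Alt95]{Alt} S.~J. Altschuler, \emph{A geometric heat flow for
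one-forms on three dimensional manifolds}, Illinois J. Math. \textbf{39}
(1995).

\bibitem[CM26]{CM} A.~Cavallo and I.~Matkovi\v{c}, \emph{Stein fillable contact
structures with half Giroux torsion}, arXiv:2610.24922.

\bibitem[Col97]{Col} V.~Colin, \emph{Chirurgies d'indice un et isotopies de
sph\`eres dans les vari\'et\'es de contact tendues}, C. R. Acad. Sci. Paris
S\'er. I Math. \textbf{324} (1997).

\bibitem[Eli90]{Eli90} Y.~Eliashberg, \emph{Filling by holomorphic discs and
its applications}, Geometry of low-dimensional manifolds, 2, London Math. Soc.
Lecture Note Ser., vol. 151, 1990.

\bibitem[Eli91]{Eli91} Y.~Eliashberg, \emph{On symplectic manifolds with some
contact properties}, J. Differential Geom. \textbf{33} (1991).

\bibitem[Eli96]{Eli96} Y.~Eliashberg, \emph{Unique holomorphically fillable
contact structure on the $3$--torus}, Internat. Math. Res. Notices (1996).

\bibitem[Eli04]{Eli04} Y.~Eliashberg, \emph{A few remarks about symplectic
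filling}, Geom. Topol. \textbf{8} (2004), 277--293.

\bibitem[ET98]{ET} Y.~Eliashberg and W.~Thurston, \emph{Confoliations},
University Lecture Series, vol.~13, Amer. Math. Soc., 1998.

\bibitem[Etn04a]{Etn04a} J.~B. Etnyre, \emph{On symplectic fillings}, Algebr.
Geom. Topol. \textbf{4} (2004).

\bibitem[Etn04b]{Etn04b} J.~B. Etnyre, \emph{Planar open book decompositions
and contact structures}, Int. Math. Res. Not. (2004).

\bibitem[FZ03]{FZ} H.~Flenner and M.~Zaidenberg, \emph{Normal affine surfaces
with $\mathbb{C}^*$--actions}, Osaka J. Math. \textbf{40} (2003).

\bibitem[Gay02]{Gay} D.~T. Gay, \emph{Symplectic $2$--handles and transverse
links}, Trans. Amer. Math. Soc. \textbf{354} (2002).

\bibitem[GS12]{GS} D.~T. Gay and A.~I. Stipsicz, \emph{On symplectic caps},
Perspectives in analysis, geometry, and topology, Progr. Math., vol. 296, 2012.

\bibitem[GNW16]{GNW} P.~Ghiggini, K.~Niederkr\"uger and C.~Wendl,
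\emph{Subcritical contact surgeries and the topology of symplectic fillings},
J. \'Ec. polytech. Math. \textbf{3} (2016), arXiv:1408.1051.

\bibitem[Gir94]{Gir94} E.~Giroux, \emph{Une structure de contact, m\^eme
tendue, est plus ou moins tordue}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27}
(1994).

\bibitem[Gom95]{Gom} R.~E. Gompf, \emph{A new construction of symplectic
manifolds}, Ann. of Math. (2) \textbf{142} (1995).

\bibitem[LL11]{LL} A.~G. Lecuona and P.~Lisca, \emph{Stein fillable Seifert
fibered $3$--manifolds}, Algebr. Geom. Topol. \textbf{11} (2011).

\bibitem[Ler95]{Ler} E.~Lerman, \emph{Symplectic cuts}, Math. Res. Lett.
\textbf{2} (1995).

\bibitem[LVWa]{LVW1} S.~Lisi, J.~Van Horn-Morris and C.~Wendl, \emph{On
symplectic fillings of spinal open book decompositions I: Geometric
constructions}, arXiv:1810.12017.

\bibitem[LVWb]{LVW2} S.~Lisi, J.~Van Horn-Morris and C.~Wendl, \emph{On
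symplectic fillings of spinal open book decompositions II: Holomorphic curves
and classification}, arXiv:2010.16330.

\bibitem[Lut77]{Lut} R.~Lutz, \emph{Structures de contact sur les fibr\'es
principaux en cercles de dimension trois}, Ann. Inst. Fourier \textbf{27}
(1977).

\bibitem[MNW13]{MNW} P.~Massot, K.~Niederkr\"uger and C.~Wendl, \emph{Weak and
strong fillability of higher dimensional contact manifolds}, Invent. Math.
\textbf{192} (2013).

\bibitem[Mat]{Mat} I.~Matkovi\v{c}, \emph{Fillability of small Seifert fibered
spaces}, arXiv:1608.00543.

\bibitem[McD90]{McD} D.~McDuff, \emph{The structure of rational and ruled
symplectic $4$--manifolds}, J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem[MRW]{MRW} H.~Min, A.~Roy and L.~Wang, \emph{Spinal open books and
symplectic fillings with exotic fibers}, arXiv:2410.10697.

\bibitem[NW11]{NW} K.~Niederkr\"uger and C.~Wendl, \emph{Weak symplectic
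fillings and holomorphic curves}, Ann. Sci. \'Ec. Norm. Sup\'er. (4)
\textbf{44} (2011), arXiv:1003.3923.

\bibitem[Wen10]{Wen10} C.~Wendl, \emph{Strongly fillable contact manifolds and
$J$--holomorphic foliations}, Duke Math. J. \textbf{151} (2010).

\bibitem[Wen13a]{Wen13a} C.~Wendl, \emph{A hierarchy of local symplectic
filling obstructions for contact $3$--manifolds}, Duke Math. J. \textbf{162}
(2013).

\bibitem[Wen13b]{Wen13b} C.~Wendl, \emph{Non-exact symplectic cobordisms
between contact $3$--manifolds}, J. Differential Geom. \textbf{95} (2013).

\bibitem[Wen18]{Wen18} C.~Wendl, \emph{Holomorphic curves in low dimensions},
Lecture Notes in Math., vol. 2216, Springer, 2018.

\end{thebibliography}

\end{document}
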